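\documentclass[12pt, a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{parskip}
\usepackage{natbib}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem*{remark*}{Remark}
\newcommand{\E}{\mathbb{E}}

\title{The Network Matching Function:\\ A Proof by Counting Offers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In this paper, we give a short proof of the main theorem of Angelis and Bramoull\'e (2026), which expresses the job-finding probability in a large random network through the moment-generating function of search intensities. The proof rests on two observations: a vacancy makes one offer unless nobody applies to it, and any two applicants have the same rivals apart from each other. These determine the chance that an application succeeds, with no need for a degree distribution, a Poisson limit theorem or a series. The same observations give an error bound in finite markets and a direct treatment of dense networks.
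\end{abstract}

\section{Introduction}
A matching function summarizes how many hires result when workers and firms search without coordination. \citet{AB2026} derive one from a random network of applications in which some applicants search harder than others. Their Theorem 1 gives the large-market job-finding probability in closed form, for any distribution of search intensities with a finite mean. It contains many familiar matching functions, among them that of \citet{Kaas2010}, and it underlies their results on inequality and match efficacy.

The derivation, however, obtains much more information than the formula requires. Over five lemmas and a corollary, it identifies the binomial and Poisson binomial laws of the degrees, sums over an applicant's possible neighborhoods, invokes the Poisson limit theorem for unequal trials, and evaluates a series. Most of this work serves to find a single number, the probability that an application brings an offer.

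This paper finds that number by counting offers. The expected number of offers a vacancy makes is the probability that somebody applies to it. Dividing by its expected number of applications gives the \textit{average} success rate of an application. Any two applicants face almost the same competition, so everyone's success rate is close to that average.

Our main contribution is the resulting proof of the theorem, under its original hypotheses and from one short lemma. The count itself is familiar when those who compete are exactly symmetric, as in the urn-ball model \citep[e.g.,][]{BSW2001}. \citet[Theorem 1]{Mohanty2026} use it in a random network where the side making offers is heterogeneous and the side receiving them is symmetric. Here the receiving side is heterogeneous, and what we add is that a one-line comparison of two applicants can replace symmetry.

Two ideas from outside search theory are also close. \citet{FV2010} design a selection rule under which every contender's success rate is exactly the average above; our lemma says that uniform selection nearly achieves this. Comparing sums that each leave out one trial is the basic step in the method of \citet{Chen1975}. We use no result from either paper.

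A second contribution comes from the fact that the argument works at a fixed market size. It bounds the error of the formula in a finite market. It also covers networks that become dense as they grow, whereas \citet{AB2026} first let the market grow and only then let it become dense.

Section \ref{sec:setup} describes the model. Section \ref{sec:count} contains the lemma and the theorem, and Section \ref{sec:implic} gives consequences on which the theorem does not depend. Section \ref{sec:conclusion} compares the possible routes to the result. The whole proof of the theorem is in Appendix \ref{app:count}.

\section{The setup}\label{sec:setup}
The environment is that of \citet{AB2026}. There are $U$ applicants and $V$ vacancies. Applicant $i$ applies to vacancy $j$ with probability $p_i$, and the indicators $Y_{ij}$ of these events are independent. We write
\[
\lambda \equiv \sum_{k=1}^U p_k, \qquad \varepsilon \equiv \max_{k\leq U} p_k
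\]
for the mean number of applications per vacancy and the largest linking probability.

\textbf{Offers}. Each vacancy that receives applications makes an offer to one of its applicants, chosen uniformly and independently of other vacancies. The \textit{job-finding probability} $f_i$ is the probability, given $p_1,\dots,p_U$, that $i$ receives at least one offer.

\begin{definition}[Success rates] The success rate of applicant $i$ is the probability that an application by $i$ to a given vacancy $j$ brings an offer:
\[
\phi_i \equiv \E\left[\frac{1}{1+\sum_{k\neq i}Y_{kj}}\right].
\]
\end{definition}

This number does not depend on $j$ or on $p_i$. By independence of the links, any given vacancy is offered to $i$ with probability $p_i\phi_i$.

\textbf{Example with two applicants}. When $U=2$, we have $\phi_1=1-p_2/2$ and $\phi_2=1-p_1/2$. The sum $p_1\phi_1+p_2\phi_2=1-(1-p_1)(1-p_2)$ is the probability that somebody applies, and the gap $\phi_1-\phi_2=(p_1-p_2)/2$ is small when linking probabilities are small. The general proof uses just these two features.

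\begin{definition}[Large market]\label{def:large} A large market with search intensities $\bar d_1,\bar d_2,\dots$, mean intensity $\bar d_U<\infty$ and tightness $\theta\in(0,\infty)$ is a sequence of markets with $U,V\to\infty$ in which
\[
\frac{V}{U}\to\theta,\qquad \varepsilon\to0,\qquad Vp_i\to\bar d_i\ \text{ for each } i,\qquad \frac1U\sum_{k=1}^U Vp_k\to\bar d_U.
\]
When the intensities are random, these limits are to hold almost surely.
\end{definition}

This is Definition 3 of \citet{AB2026}, with linking probabilities understood to vanish uniformly, as their appeal to the Poisson limit theorem also requires. Their proofs take $p_i=\bar d_i/V$. For that specification the uniformity is automatic.

\begin{remark*} Let $\bar d_1,\bar d_2,\dots$ be i.i.d.\ and nonnegative with finite mean $\bar d_U$, and let $V/U\to\theta\in(0,\infty)$. Then the probabilities $p_i=\min\{1,\bar d_i/V\}$ define a large market.
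\end{remark*}
\begin{proof} See Appendix \ref{app:setup}.
\end{proof}

\section{Matching by counting offers}\label{sec:count}
One intermediate result leads to the theorem. Let $\Phi(x)\equiv(1-e^{-x})/x$ for $x>0$ and $\Phi(0)\equiv1$, so that $\Phi$ is continuous on $[0,\infty)$.

\begin{lemma}\label{lem:rate} In a market of any size, $|\phi_i-\Phi(\lambda)|\leq\varepsilon$ for every applicant $i$.
\end{lemma}
\begin{proof} See Appendix \ref{app:count}.
\end{proof}

To see why $\Phi$ appears, read it as offers divided by applications. On average a vacancy makes about $1-e^{-\lambda}$ offers and receives $\lambda$ applications. Someone who searches harder sends more applications, but each of them has nearly the same chance as anyone else's.

We can now state Theorem 1 of \citet{AB2026}.

\begin{theorem}\label{thm:main} Let search intensities be i.i.d.\ draws from a distribution $G$ on $[0,\infty)$ with finite mean $\bar d_U$ and moment-generating function $M_{\bar d}(t)\equiv\E[e^{t\bar d_i}]$. In a large market, $f_i\to1-e^{-\bar d_i\phi}$ almost surely for each $i$, and the mean job-finding probability $\E[f_i]$ converges to
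\[
f(\theta;G)=1-M_{\bar d}(-\phi),\qquad\text{where } \phi\equiv\Phi(\bar d_U/\theta)=\frac{1-e^{-\bar d_U/\theta}}{\bar d_U/\theta}. \tag{1}
\]
\end{theorem}
\begin{proof} See Appendix \ref{app:count}.
\end{proof}

The original statement also asks that $M_{\bar d}(t)$ exist for $t\leq0$. This always holds, because $0<e^{t\bar d_i}\leq1$. No moment beyond the first is used, so Pareto distributions with a finite mean and infinite variance are covered.

\section{Implications of the count}\label{sec:implic}
We first apply the argument outside the sparse limit, and then turn to comparative statics.

\subsection{Finite markets and dense networks}
\textbf{Finite markets}. Since Lemma \ref{lem:rate} involves no limit, it tells us how accurate the formula is in a given market. It also shows that the mean in Theorem \ref{thm:main} can be taken across the applicants in one realized population.

\begin{corollary}\label{cor:finite} In a market of any size,
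\[
\big|f_i-\big(1-e^{-Vp_i\Phi(\lambda)}\big)\big|\leq\tfrac32\,\varepsilon\,Vp_i.
\]
In the setting of Theorem \ref{thm:main} with $p_i=\min\{1,\bar d_i/V\}$, the average $\frac1U\sum_if_i$ converges to $f(\theta;G)$ almost surely.
\end{corollary}
\begin{proof} See Appendix \ref{app:implic}.
\end{proof}

\textbf{Dense networks}. When the number of applications per vacancy grows without bound, linking probabilities need not be small.

\begin{proposition}\label{prop:dense} In a market of any size, $|1/\phi_i-\lambda|\leq1$. If $\lambda\to\infty$, $V/U\to\theta\in(0,\infty)$ and $Up_i/\lambda\to x_i<\infty$, then $f_i\to1-e^{-\theta x_i}$.
\end{proposition}
\begin{proof} See Appendix \ref{app:implic}.
\end{proof}

Here $x_i$ is $i$'s intensity relative to the market average. Taking expectations over $x_i$ gives the dense-network formula in Proposition 3 of \citet{AB2026}, whatever the rate at which the network becomes dense. The complete network, with all $p_i=1$, gives the urn-ball value $1-e^{-\theta}$.

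\subsection{Dispersion of search intensities}
For completeness we include the second theorem of \citet{AB2026}. Its deduction from (1) is standard, and we claim no novelty for it. Following \citet{RS1970}, call $G'\neq G$ a \textit{mean-preserving spread} of $G$ if the two have the same mean and $D(x)\equiv\int_0^x\big(G'(y)-G(y)\big)\,dy\geq0$ for all $x\geq0$.

\begin{corollary}\label{cor:mps} If $G$ and $G'$ are as in Theorem \ref{thm:main} and $G'$ is a mean-preserving spread of $G$, then $f(\theta;G')<f(\theta;G)$.
\end{corollary}
\begin{proof} See Appendix \ref{app:implic}.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}
The substance of Theorem \ref{thm:main} is the value of $\phi$. Once it is known, we finish as \citet{AB2026} do, except that we get $f_i$ directly from the independence of vacancies, an argument they offer as intuition after their Lemma 2.

To find $\phi$, they determine the whole limiting distribution of the number $X$ of an applicant's rivals and then compute $\E[1/(1+X)]$. That computation could be shortened with the identity $\E[1/(1+X)]=\int_0^1\E[s^X]\,ds$ \citep{CS1972}. One would still need the limit of the entire generating function, which is the Poisson limit theorem in another form, and would then have to pass it through an integral. The count never evaluates this expectation. The only probability it calculates at a vacancy is the probability that nobody applies.

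\appendix
\section*{Appendices}

\section{The setup}\label{app:setup}
\textbf{Remark.} \textit{Let $\bar d_1,\bar d_2,\dots$ be i.i.d.\ and nonnegative with finite mean $\bar d_U$, and let $V/U\to\theta\in(0,\infty)$. Then the probabilities $p_i=\min\{1,\bar d_i/V\}$ define a large market.}

\begin{proof} Put $S_n=\bar d_1+\dots+\bar d_n$. Almost surely $S_n/n\to\bar d_U$, by the strong law of large numbers, and so $\bar d_n/n=(S_n-S_{n-1})/n\to0$. Given $\delta>0$, choose $K$ such that $\bar d_k\leq\delta k$ for $k>K$. Then $\max_{k\leq U}\bar d_k\leq S_K+\delta U$. As $\delta$ is arbitrary, $\max_{k\leq U}\bar d_k/V\to0$. Thus $\varepsilon\to0$, and eventually $Vp_k=\bar d_k$ for all $k\leq U$, which gives the remaining two limits.
\end{proof}

\section{Matching by counting offers}\label{app:count}
\textbf{Lemma \ref{lem:rate}.} \textit{In a market of any size, $|\phi_i-\Phi(\lambda)|\leq\varepsilon$ for every applicant $i$.}

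\begin{proof} If $\lambda=0$, then $\phi_i=\Phi(0)=1$, so let $\lambda>0$. Fix a vacancy. It makes exactly one offer unless nobody applies, so
\[
\sum_k p_k\phi_k=1-\prod_k(1-p_k). \tag{2}
\]
For $k\neq i$, let $R$ be the number of its applicants other than $i$ and $k$. Put $a=\E\big[\frac1{1+R}\big]$ and $b=\E\big[\frac1{1+R}-\frac1{2+R}\big]$. Then $\phi_i=a-p_kb$ and $\phi_k=a-p_ib$, so
\[
\phi_i-\phi_k=(p_i-p_k)\,b,\qquad 0\leq b\leq\tfrac12. \tag{3}
\]
Replace each $\phi_k$ in (2) by $\phi_i$. By (3), this moves the left side by at most $\lambda\varepsilon/2$. Next replace the factors $1-p_k$ by $e^{-p_k}$, one at a time. All factors lie in $[0,1]$ and $|e^{-p}-(1-p)|\leq p^2/2$, so this moves the right side by at most $\sum_kp_k^2/2\leq\lambda\varepsilon/2$. Hence $|\lambda\phi_i-(1-e^{-\lambda})|\leq\lambda\varepsilon$. Divide by $\lambda$.
\end{proof}

\textbf{Theorem \ref{thm:main}.} \textit{Let search intensities be i.i.d.\ draws from a distribution $G$ on $[0,\infty)$ with finite mean $\bar d_U$. In a large market, $f_i\to1-e^{-\bar d_i\phi}$ almost surely for each $i$, and $\E[f_i]\to1-M_{\bar d}(-\phi)$, where $\phi=\Phi(\bar d_U/\theta)$.}

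\begin{proof} Fix a realization for which the limits in Definition \ref{def:large} hold. Then $\lambda\to\bar d_U/\theta$ and $\varepsilon\to0$, so $\phi_i\to\phi$ by Lemma \ref{lem:rate}, and $Vp_i\phi_i\to\bar d_i\phi$. Different vacancies use disjoint sets of links and choose independently, so their offers are independent. Therefore
\[
f_i=1-(1-p_i\phi_i)^V\to1-e^{-\bar d_i\phi}. \tag{4}
\]
Since $0\leq f_i\leq1$, bounded convergence gives $\E[f_i]\to1-\E[e^{-\bar d_i\phi}]=1-M_{\bar d}(-\phi)$.
\end{proof}

\section{Implications of the count}\label{app:implic}
\textbf{Corollary \ref{cor:finite}.} \textit{In a market of any size, $|f_i-(1-e^{-Vp_i\Phi(\lambda)})|\leq\frac32\varepsilon Vp_i$. In the setting of Theorem \ref{thm:main} with $p_i=\min\{1,\bar d_i/V\}$, we have $\frac1U\sum_if_i\to f(\theta;G)$ almost surely.}

\begin{proof} The equality in (4) holds in every market. Replacing its $V$ factors $1-p_i\phi_i$ by $e^{-p_i\phi_i}$ costs at most $Vp_i^2/2\leq\varepsilon Vp_i/2$. Replacing $\phi_i$ by $\Phi(\lambda)$ then costs at most $\varepsilon Vp_i$, by Lemma \ref{lem:rate} and because $e^{-x}$ is $1$-Lipschitz on $[0,\infty)$. This proves the bound.

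For the second claim, Appendix \ref{app:setup} shows that almost surely $Vp_i=\bar d_i$ for all $i\leq U$ once $U$ is large. The bound and the Lipschitz property then give
\[
\left|\frac1U\sum_{i=1}^Uf_i-\frac1U\sum_{i=1}^U\big(1-e^{-\bar d_i\phi}\big)\right|\leq\Big(\tfrac32\varepsilon+|\Phi(\lambda)-\phi|\Big)\frac1U\sum_{i=1}^U\bar d_i\to0.
\]
The second average on the left tends to $f(\theta;G)$ by the strong law of large numbers.
\end{proof}

\textbf{Proposition \ref{prop:dense}.} \textit{In a market of any size, $|1/\phi_i-\lambda|\leq1$. If $\lambda\to\infty$, $V/U\to\theta\in(0,\infty)$ and $Up_i/\lambda\to x_i<\infty$, then $f_i\to1-e^{-\theta x_i}$.}

\begin{proof} Let $\mu=\sum_{k\neq i}p_k$. Neither $\mu$ nor $\phi_i$ depends on $p_i$, so we may apply (2) and (3) with any value of $p_i$. With $p_i=0$, (3) makes $\phi_i$ the smallest success rate, and (2) gives $\mu\phi_i\leq1$. With $p_i=1$, it is the largest and the right side of (2) equals $1$, so $(\mu+1)\phi_i\geq1$. Thus $1/\phi_i$ lies in $[\mu,\mu+1]$, as does the original $\lambda$. This proves the bound.

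If $\lambda\to\infty$, it follows that $\lambda\phi_i\to1$. Hence $Vp_i\phi_i=\frac VU\cdot\frac{Up_i}{\lambda}\cdot\lambda\phi_i\to\theta x_i$, and $f_i=1-(1-p_i\phi_i)^V\to1-e^{-\theta x_i}$.
\end{proof}

\textbf{Corollary \ref{cor:mps}.} \textit{If $G$ and $G'$ are as in Theorem \ref{thm:main} and $G'$ is a mean-preserving spread of $G$, then $f(\theta;G')<f(\theta;G)$.}

\begin{proof} Equal means give the same $\phi>0$. Using $e^{-\phi y}=\int_y^\infty\phi e^{-\phi x}dx$ and Fubini's theorem twice, we get from (1)
\[
f(\theta;G)-f(\theta;G')=\phi\int_0^\infty e^{-\phi x}\big(G'(x)-G(x)\big)dx=\phi^2\int_0^\infty e^{-\phi x}D(x)\,dx.
\]
The function $D$ is continuous and nonnegative. It is not identically zero, because $G$ and $G'$ are distinct and right-continuous. The last integral is therefore positive.
\end{proof}

\end{document}
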